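\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}
\newcommand{\calf}{\mathcal F}
\newcommand{\calm}{\mathcal M}
\newcommand{\calq}{\mathcal Q}
\newcommand{\calr}{\mathcal R}
\newcommand{\cals}{\mathcal S}
\newcommand{\calt}{\mathcal T}
\newcommand{\calu}{\mathcal U}
\newcommand{\calv}{\mathcal V}
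\newcommand{\frakI}{\mathfrak I}
\newcommand{\frakJ}{\mathfrak J}
\newcommand{\frakQ}{\mathfrak Q}
\newcommand{\rbar}{\overline{\mathcal R}}
\newcommand{\ot}{\otimes}
\newcommand{\ots}{\otimes_{\mathcal S}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Operator identities of Volterra integrals]{The operator identities of Volterra integrals and the completeness of integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Rota-Baxter identity, the Reynolds identity and their twisted forms are satisfied by Volterra operators with separable kernels. This paper determines all polynomial identities, with analytic coefficients, of Volterra operators with arbitrary analytic kernels. Integrable power and logarithmic singularities on the diagonal are allowed. Every identity is shown to follow from three rules: linearity in the kernel, composition of kernels, and integration by parts for the ordinary integral. The same statement for smooth kernels is false. As applications, we find a normal form for polynomials in the Riemann-Liouville fractional integrals, and we show that a convolution operator in our class satisfies an identity with constant coefficients exactly when it is algebraic over the ordinary integral.
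\end{abstract}

\subjclass[2020]{45D05, 45P05, 17B38, 16R50, 16S32, 26A33, 12H05}

\keywords{Volterra operator, integral equation, operator identity, Rota-Baxter algebra, operated algebra, iterated integral, fractional integral, flat module}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}

This paper shows that integration by parts is the only nonlinear law obeyed by Volterra operators with analytic or weakly singular analytic kernels. Its results are
\begin{enumerate}
\item a set of generators for the ideal of all identities of these operators, with no separability assumption, and a description of the algebra of integral polynomials modulo this ideal;
\item an example showing that the generators no longer suffice for smooth kernels;
\item a basis for the polynomials in fractional integrals, and a determination of those convolution operators in our class that satisfy an operator identity in the sense of Rota.
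\end{enumerate}

\subsection{Background of Volterra operators and their identities}
\subsubsection{The analytic side}
The Volterra operator with kernel $K$ is
\begin{equation}\label{eq:volt}
P_K(f)(x):=\int_0^xK(x,t)f(t)\,dt .
\end{equation}
Most kernels of the classical theory are analytic, or analytic apart from an integrable singularity on the diagonal, as in Abel's equation and in fractional calculus~\cite{Br,SKM}.

Three rules are available for computing with these operators. For functions $a,b$ and kernels $K,H$, let $aKb$ be the kernel $a(x)K(x,t)b(t)$ and let
\[
(K*H)(x,t):=\int_t^xK(x,s)H(s,t)\,ds
\]
be Volterra's composition of kernels~\cite{VP}. Then
\begin{gather}
P_{K+H}(f)=P_K(f)+P_H(f),\qquad P_{aKb}(f)=aP_K(bf),\tag{V1}\label{V1}\\
P_K(P_H(f))=P_{K*H}(f),\tag{V2}\label{V2}\\
P_1(f)P_1(g)=P_1(fP_1(g))+P_1(P_1(f)g).\tag{V3}\label{V3}
\end{gather}
Only the last rule, integration by parts, is nonlinear, and it concerns the single kernel $1$.

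Iterating a nonlinear Volterra equation produces nested products of integrals, indexed by rooted trees. Their algebraic properties have been studied in the theory of Volterra rough paths~\cite{HT,BK}, and shuffle formulas for enlarged Volterra signatures were found recently~\cite{AFT,CHPP}. Such formulas supply identities. Our question is the opposite one, whether a given list of identities accounts for all of them.

\subsubsection{The algebraic side}
Rule~\eqref{V3} is the Rota-Baxter identity of weight zero. Its consequences are described by the shuffle product~\cite{GK,Gub}, and the independence of iterated integrals goes back to Chen~\cite{Ch}. Another Volterra operator, with kernel $e^{t-x}$, satisfies the Reynolds identity~\cite{RoR}. Rota asked which identities a linear operator on an algebra can satisfy; see~\cite{GGZ} for a survey of this program.

Guo, Gustavson and Li~\cite{GGL} defined integral equations as elements of a free operated algebra. They introduced the ideal of all identities of a given family of operators, and called two equations equivalent when they differ by an element of this ideal~\cite[\S3.4]{GGL}. They noted that a general integral operator is not known to satisfy any relation, and that a canonical basis modulo the ideal is usually out of reach. For separable kernels $k(x)h(t)$ they found twisted Rota-Baxter identities in the ideal and used them to reduce each equation to iterated integrals. Gustavson and Rosen~\cite{GR} turned this reduction into an algorithm, and generalized Reynolds identities for separable kernels were obtained in~\cite{GGL2}. To our knowledge, the ideal has not been determined before for operators whose kernels are not finite sums of separable ones.

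\subsection{Completeness of the three rules}
In Section~\ref{sec:volt} we define the admissible kernels. They include the analytic, Abel, logarithmic and Mittag-Leffler kernels. We then state the main result, Theorem~\ref{thm:main}: \emph{every polynomial identity with analytic coefficients among Volterra operators with admissible kernels is a formal consequence of \eqref{V1}--\eqref{V3}.} The derivation needs only the kernels generated from the given ones by sums, composition, multiplication by functions and differentiation. The statement has the same form as the conjecture of Kontsevich and Zagier~\cite{KZ} that all relations between periods follow from the rules of calculus.

In Section~\ref{sec:ring} we study the ring $\cals$ generated by the ordinary integral and the analytic functions. We prove that the Volterra operators modulo $\cals$ form a flat $\cals$-module on both sides (Proposition~\ref{pp:flat}).

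Section~\ref{sec:comp} contains the proof of the main theorem. Its analytic step (Proposition~\ref{pp:conc}) concentrates all but one of the unknown functions near a point. The coefficients of the resulting expansion convert a nonlinear identity into a family of linear relations, and by analyticity no information is lost. Flatness then allows us to remove the operators outside $\cals$ from the identity, starting with the innermost ones. The same argument describes the integral polynomials modulo identities (Theorem~\ref{thm:filt}). Proposition~\ref{pp:smooth} gives the counterexample for smooth kernels.

Several of these tools have older models. The expansion is a form of the symbol calculus of pseudodifferential operators. The filtration and the role of flatness are modeled on Cohn's amalgamated free products of rings~\cite{Co}, and the passage from an identity to a vanishing tensor is in the spirit of Martindale's work on generalized identities~\cite{Ma}.

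In Section~\ref{sec:conv} we turn to convolution operators and constant coefficients. The identities of the fractional integrals are generated by the index law and~\eqref{V3}, and there is an explicit normal form, which also decides when an equation can be written with iterated integrals (Theorem~\ref{thm:frac}). Theorem~\ref{thm:rota} answers Rota's question for admissible convolution operators, in the sense that it finds those which satisfy some identity.

\smallskip
\noindent
{\bf Notations.} Vector spaces, algebras and unmarked tensor products are over $\CC$. We put $I:=[0,1]$; any compact interval can be rescaled to it. Let $A\subseteq C(I)$ be the algebra of functions that extend holomorphically to a neighborhood of $I$. A nonzero element of $A$ is a polynomial times a unit, so $A$ is a principal ideal domain. A function is identified with the operator of multiplication by it. The ordinary integral is denoted by $u:=P_1$. Finally, $\Delta:=\{(x,t)\mid 0\le t\le x\le 1\}$, and $\Delta_\delta\subseteq\CC^2$ is the set of points whose distance from $\Delta$ in the maximum norm is less than $\delta$.

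\section{Volterra operators and their identities}\label{sec:volt}
In this section we specify the kernels under study, recall the notion of an integral polynomial and state the main theorem.

\subsection{Admissible kernels}

\begin{defn}\label{de:kernel}
\begin{enumerate}
\item A function $K$ on $\{0\le t<x\le1\}$ is an {\bf admissible kernel} if
\begin{equation}\label{eq:adm}
K(x,t)=\sum_{\alpha\in\Lambda}\sum_{m=0}^{m_0}(x-t)^{\alpha-1}\log^m(x-t)\,k_{\alpha,m}(x,t),
\end{equation}
where $\Lambda\subseteq(0,\infty)$ has finitely many elements below each bound, the $k_{\alpha,m}$ are holomorphic on a common $\Delta_\delta$, and $\sum_{\alpha,m}\rho^\alpha\sup_{\Delta_\delta}|k_{\alpha,m}|<\infty$ for all $\rho>0$.
\item A kernel is {\bf degenerate} if it is a finite sum $\sum_ia_i(x)b_i(t)$ with $a_i,b_i\in A$.
\item A {\bf closed class} is a vector space $\calv$ of admissible kernels that contains the kernel $1$, is stable under $*$ and under $K\mapsto aKb$ for $a,b\in A$, and contains $\partial_xK$ and $\partial_tK$ for every bounded $K\in\calv$.
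\item A {\bf convolution operator} is an operator $\lambda+P_K$ where $\lambda\in\CC$ and $K$ is admissible and depends only on $x-t$.
\end{enumerate}
\end{defn}

For admissible $K$, the operator $P_K$ is bounded on $C(I)$.

\begin{exam}
Every kernel analytic near $\Delta$ is admissible. So is the kernel $(x-t)^{\alpha-1}/\Gamma(\alpha)$ of the {\bf fractional integral} $u^\alpha$ of order $\alpha>0$. Further examples are $\log(x-t)$, the Mittag-Leffler kernel $\sum_{n\ge1}\lambda^n(x-t)^{n\alpha-1}/\Gamma(n\alpha)$, and $(a(x)-a(t))^{\alpha-1}$ for $a\in A$ with $a'>0$.
\end{exam}

\begin{lemma}\label{lem:kernel}
Let $K$ be an admissible kernel.
\begin{enumerate}
\item\label{it:k1} If $aK$ is bounded for some $0\ne a\in A$, then $K$ is bounded.
\item\label{it:k2} If $K$ is bounded, then it extends continuously to $\Delta$, the function $k(x):=K(x,x)$ is in $A$, the kernels $\partial_xK$ and $\partial_tK$ are admissible, and
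\begin{equation}\label{eq:divide}
P_K=u\,(k+P_{\partial_xK})=(k-P_{\partial_tK})\,u .
\end{equation}
\item\label{it:k3} The admissible kernels form a closed class, and so do the degenerate kernels.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $(\alpha,m)$ singular if $\alpha<1$, or if $\alpha=1$ and $m>0$. Finitely many singular pairs occur in Eq.~\eqref{eq:adm}. Since $k_{\alpha,m}(x,t)-k_{\alpha,m}(x,x)$ is divisible by $x-t$, we can write
\[
K=\sum_{(\alpha,m)\text{ singular}}a_{\alpha,m}(x)(x-t)^{\alpha-1}\log^m(x-t)+K_0,
\]
where $a_{\alpha,m}\in A$ and $K_0$ has an expansion~\eqref{eq:adm} with no singular pair. The kernel $K_0$ is continuous on $\Delta$ and its restriction to the diagonal is in $A$. If $aK$ is bounded, then letting $t$ tend to $x$ gives $aa_{\alpha,m}=0$ for all singular pairs, so $K=K_0$. This proves~\eqref{it:k1}. The series for $K_0$ can be differentiated termwise, and by Cauchy's estimates the derivatives are admissible, with a smaller $\delta$. For $a\in A$ and admissible $H$, the operators $u(a+P_H)$ and $(a+P_H)u$ have the kernels
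\begin{equation}\label{eq:ukernel}
a(t)+\int_t^xH(s,t)\,ds\qquad\text{and}\qquad a(x)+\int_t^xH(x,s)\,ds .
\end{equation}
This gives Eq.~\eqref{eq:divide} and proves~\eqref{it:k2}.

In~\eqref{it:k3}, the only point that needs an argument is that $K*H$ is admissible. Put $s=t+\theta(x-t)$. A term of $K$ with data $\alpha,m,k$ and a term of $H$ with data $\beta,n,h$ contribute
\[
(x-t)^{\alpha+\beta-1}\int_0^1(1-\theta)^{\alpha-1}\theta^{\beta-1}\log^m\big((1-\theta)(x-t)\big)\log^n\big(\theta(x-t)\big)k(x,s)h(s,t)\,d\theta .
\]
Expand the logarithms in powers of $\log(x-t)$. If $(x,t)$ is in $\Delta_\delta$, then so are $(x,s)$ and $(s,t)$. The weights in $\theta$ have uniformly bounded $L^1$-norms, because $\alpha,\beta$ are bounded away from zero and $m,n$ are bounded. The required summability follows.
\end{proof}

An intersection of closed classes is closed. Hence every set of admissible kernels generates a closed class.

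\subsection{Integral polynomials and the main theorem}
Let $\Omega$ be a set of admissible kernels and $Y$ a set of variables. Let $\frakI(\Omega,Y)$ be the free commutative nonunitary $A$-algebra on $Y$ with $\CC$-linear operators $P_K$, $K\in\Omega$. These operators are formal symbols subject to no relations. The elements of $\frakI(\Omega,Y)$ are the {\bf integral polynomials}. They are the elements without constant term of the algebra constructed in~\cite[\S3.3]{GGL} from bracketed words or from decorated rooted trees.

\begin{defn}
An integral polynomial is an {\bf identity} if it vanishes for every substitution $Y\to C(I)$ when the $P_K$ are read as in Eq.~\eqref{eq:volt}. The identities form an operated ideal $\frakJ(\Omega,Y)$. Two integral polynomials are {\bf equivalent} if their difference is an identity.
\end{defn}

By continuity it is enough to substitute polynomial functions. So when the operators preserve $A$, the ideal $\frakJ(\Omega,Y)$ is the one defined in~\cite[\S3.4]{GGL} for the coefficient algebra $A$.

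\begin{theorem}\label{thm:main}
Let $\calv$ be a closed class of admissible kernels and $Y$ a set. Then the operated ideal $\frakJ(\calv,Y)$ is generated by the relations \eqref{V1}, \eqref{V2} and \eqref{V3}, taken for all $K,H\in\calv$, $a,b\in A$ and $f,g\in\frakI(\calv,Y)$.
\end{theorem}

The proof is completed in Section~\ref{ss:proof}. Since $\frakI(\Omega,Y)\subseteq\frakI(\calv,Y)$ for $\Omega\subseteq\calv$, the theorem covers arbitrary families of admissible kernels.

\begin{coro}
Let $\Omega$ be any set of admissible kernels. Two elements of $\frakI(\Omega,Y)$ are equivalent if and only if one can be transformed into the other by finitely many applications of \eqref{V1}--\eqref{V3}, with kernels from the closed class generated by $\Omega$.
\end{coro}

For instance, \eqref{V1} rewrites an operator with separable kernel $k(x)h(t)$ as $kuh$, and \eqref{V3} then gives the twisted Rota-Baxter identities of~\cite{GGL}. An identity for a nondegenerate kernel appears in Example~\ref{ex:final}.

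\section{Modules over the ring of degenerate operators}\label{sec:ring}
In this section and the next, $\calv$ is a fixed closed class. Here we study the rings of operators
\[
\calr:=A\oplus\{P_K\mid K\in\calv\},\qquad \cals:=A\oplus\{P_K\mid K\text{ degenerate}\},
\]
and the $\cals$-bimodule $\rbar:=\calr/\cals$. The ring $\cals$ is generated by $A$ and $u$. By Eqs.~\eqref{eq:divide} and~\eqref{eq:ukernel},
\begin{equation}\label{eq:normal}
u\calr=\calr u=\{P_K\mid K\in\calv\text{ bounded}\},\qquad u\cals=\cals u,\qquad \cals/u\cals=A .
\end{equation}

\subsection{Localization and a flatness criterion}
Let $\calf$ be the space of smooth functions on $I$ that vanish near $0$. The ring $\calr$ preserves $\calf$, as one sees by taking $x-t$ as the variable of integration, and it acts faithfully on $\calf$. On $\calf$ the operator $u$ is invertible with inverse $\partial:=d/dx$. Let $\cald:=A[\partial]$ and let $\calt$ be the ring of operators on $\calf$ generated by $\cals$ and $\partial$. By Eq.~\eqref{eq:normal},
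\[
\calt=\bigcup_{n\ge0}u^{-n}\cals=\bigcup_{n\ge0}\cals u^{-n}=\cald+\cals .
\]
Thus $\calt$ is the left and right ring of fractions of $\cals$ with respect to the powers of $u$. We use the standard properties of rings of fractions, for which see~\cite[Chapters~2 and~7]{MR}.

\begin{lemma}\label{lem:T}
The ring $\calt$ is the left and right ring of fractions of $\cald$ with respect to the monic differential operators. It is a noetherian domain of global dimension at most one.
\end{lemma}

\begin{proof}
By variation of constants, a monic $L\in\cald$ is invertible on $\calf$ and $L^{-1}\in\cals$. Any finitely many $a_1,\dots,a_r\in A$ are annihilated by a monic operator, because the submodule of $A^r$ generated by all derivatives of $(a_1,\dots,a_r)$ is finitely generated. Now let $q=M+\sum_ia_iub_i\in\calt$ with $M\in\cald$. If $L$ annihilates the $a_i$, then $La_i\in\cald\partial$, so $Lq\in\cald$. If the formal adjoint of $L$ annihilates the $b_i$, then $b_iL\in\partial\cald$, so $qL\in\cald$. This proves the first assertion.

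The ring $\cald$ is a noetherian domain. Goodearl~\cite{Go} proved that if $R$ is a commutative noetherian differential $\mathbb Q$-algebra of finite global dimension $n$, then the global dimension of $R[\partial]$ is the supremum of $n$ and the numbers $1+\mathrm{pd}_R(R/\mathfrak p)$, where $\mathfrak p$ runs through the prime differential ideals. For $R=A$ we have $n=1$ and the only such ideal is $0$. So $\cald$ has global dimension one. Passing to a ring of fractions does not increase the global dimension.
\end{proof}

It follows that $\cals$ is a left and right Ore domain, with the same skew field of fractions $\KK$ as $\calt$.

\begin{lemma}\label{lem:crit}
Let $N$ be a torsion-free left $\cals$-module such that $N/uN$ is a torsion-free $A$-module. Then $N$ is flat.
\end{lemma}

\begin{proof}
Let $X$ be a right $\cals$-module and $i\ge1$. We show that $\Tor_i^\cals(X,N)=0$.

Since $N$ is torsion-free, $\calt\ots N$ embeds in the flat $\calt$-module $\KK\ots N$. By Lemma~\ref{lem:T}, it is flat over $\calt$. So if $X$ is a $\calt$-module, then $\Tor_i^\cals(X,N)=\Tor_i^\calt(X,\calt\ots N)=0$.

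Since $u$ is injective on $\cals$ and on $N$, we have $\Tor_j^\cals(\cals/u\cals,N)=0$ for $j\ge1$. So if $Xu=0$, then $\Tor_i^\cals(X,N)=\Tor_i^A(X,N/uN)$, which vanishes because $A$ is a principal ideal domain. Taking extensions and direct limits, we get the vanishing whenever each element of $X$ is annihilated by a power of $u$.

For general $X$, the kernel and cokernel of $X\to X\ots\calt$ are of this last kind, and the long exact sequences give the result.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $X$ be a finitely generated left or right $\cals$-module. If a family of $\cals$-linear maps $X\to\calt$ has zero common kernel, then so does a finite subfamily.
\end{lemma}

\begin{proof}
The rank of a module is its dimension after extending scalars to $\KK$. Choose a finite subfamily whose common kernel $X'$ has the least rank. If $X'\ne0$, then some map $c$ of the family is nonzero on $X'$. Its image $c(X')\subseteq\calt$ has positive rank, so $X'\cap\ker c$ has smaller rank than $X'$. This is a contradiction.
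\end{proof}

\subsection{Flatness of the Volterra operators modulo degenerate ones}

\begin{prop}\label{pp:flat}
The bimodule $\rbar$ is flat as a left and as a right $\cals$-module. Moreover $\calr\cap\calt=\cals$.
\end{prop}

\begin{proof}
We first show that $\rbar$ is torsion-free on the left. Suppose that $sP_K\in\cals$ with $0\ne s\in\cals$ and $K\in\calv$. Clearing denominators twice by Lemma~\ref{lem:T}, we find $0\ne M\in\cald$ with $MP_K\in\cald$. Apply this operator to functions supported in $(0,x)$ and evaluate at $x$. We obtain that $M$, acting in the first variable, annihilates $K(x,t)$ for $0<t<x\le1$.

For small $\eta>0$, Eq.~\eqref{eq:adm} extends $K$ analytically to $-2\eta<t<x<1+\eta$, and the differential equation persists there. Hence the functions $K(\cdot,t)$ with $-2\eta<t<-\eta$ span a finite-dimensional space of analytic functions on $(-\eta,1+\eta)$. Restriction to $(1,1+\eta)$ is injective on this space. So it has a basis $a_1,\dots,a_r$ with $a_i(x_j)=\delta_{ij}$ for suitable points $x_j\in(1,1+\eta)$. For $x\in I$ we then have
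\[
K(x,t)=\sum_ia_i(x)K(x_i,t),
\]
first for $t<-\eta$ and then, by analytic continuation, for all $t<x$. The functions $a_i$ and $K(x_i,\cdot)$ belong to $A$. Thus $P_K\in\cals$, as claimed.

By Eq.~\eqref{eq:normal}, $\rbar/u\rbar$ is the quotient of $\calv$ by its bounded kernels. It is torsion-free over $A$ by Lemma~\ref{lem:kernel}.\eqref{it:k1}. Hence $\rbar$ is left flat by Lemma~\ref{lem:crit}.

The substitutions $a(x)\mapsto a(1-x)$ and $K(x,t)\mapsto K(1-t,1-x)$ reverse the order of composition, preserve $\cals$ and take closed classes to closed classes. Therefore $\rbar$ is also right flat.

Finally, if $r\in\calr\cap\calt$, then $u^nr\in\cals$ for some $n$, and so $r\in\cals$ since $\rbar$ is torsion-free.
\end{proof}

\section{Completeness of integration by parts}\label{sec:comp}
We now prove Theorem~\ref{thm:main}. After reducing to multilinear identities, we treat the degenerate kernels and then remove the remaining operators by induction.

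\subsection{Multilinear polynomials}
Let $\frakQ(Y)$ be the quotient of $\frakI(\calv,Y)$ by the operated ideal generated by \eqref{V1}--\eqref{V3}. The first two rules say that $\frakQ(Y)$ is a left $\calr$-module. So $\frakQ(Y)$ is the free object among commutative nonunitary $A$-algebras whose $A$-module structure is extended to an $\calr$-module structure in which $u$ satisfies~\eqref{V3}. In particular, elements can be substituted for variables. As $C(I)$ is such an algebra, it makes sense to call an element of $\frakQ(Y)$ an identity. We have to show that the only identity in $\frakQ(Y)$ is zero.

The algebra $\frakQ(Y)$ is graded by the degrees in the variables. The homogeneous components of an identity are identities, and so are their full linearizations. A homogeneous element is recovered from its full linearization, up to a nonzero factor, by identifying variables. Hence it suffices to consider, for each finite nonempty set $Y$, the subspace $\calq(Y)\subseteq\frakQ(Y)$ of elements of degree one in every variable.

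This space is spanned by {\bf monomials}, defined recursively as follows. A monomial in one variable $y$ is an expression $r(y)$ with $r\in\calr$. If $w_1$ and $w_2$ are monomials in disjoint sets of variables and $r\in\calr$, then $r(w_1w_2)$ is a monomial in the union. The {\bf scope} of an operator $r$ in a monomial is the set of variables in its argument. The scopes in a monomial are distinct, and any two of them are nested or disjoint.

\begin{defn}
Let $\calu$ be a set of nonempty subsets of $Y$. Denote by $\calq_\calu(Y)$ the span of the monomials in $Y$ in which every operator outside $\cals$ has its scope in $\calu$. Put $\cale(Y):=\calq_\emptyset(Y)$.
\end{defn}

\subsection{Degenerate kernels}
Let $Z$ be a finite set and $z\in Z$. The ring $\cals$ maps $A$ to $A$. So if we evaluate $e\in\cale(Z)$ with fixed elements of $A$ in place of the variables other than $z$, the result is an operator $d(e)\in\cals$ applied to $z$. We call such a map $d:\cale(Z)\to\cals$ a {\bf specialization}. It is left $\cals$-linear.

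Let $B=(B_0,\dots,B_r)$, $r\ge0$, run through the ordered partitions of $Z$ in which only $B_0$ may be empty, and let $y_{B_i}$ be the product of the variables in $B_i$. Define
\begin{equation}\label{eq:iter}
\bigoplus_BA^{\ot(r+1)}\to\cale(Z),\qquad a_0\ot\cdots\ot a_r\mapsto a_0y_{B_0}u\big(a_1y_{B_1}\cdots u(a_ry_{B_r})\cdots\big).
\end{equation}
In the next statement, surjectivity is the operator linearity of~\cite[\S4.2]{GGL} and injectivity is the classical independence of iterated integrals. We include the short proofs.

\begin{prop}\label{pp:degen}
\begin{enumerate}
\item\label{it:d1} The map~\eqref{eq:iter} is bijective, and $\cale(Z)$ contains no nonzero identity.
\item\label{it:d2} The specializations have zero common kernel.
\item\label{it:d3} The left $\cals$-module $\cale(Z)$ is flat.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:d1} The image of~\eqref{eq:iter} is stable under $A$. It is stable under $u$ because
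\begin{equation}\label{eq:uau}
uau=bu-ub\qquad\text{for }b\in A\text{ with }b'=a .
\end{equation}
By~\eqref{V3} and induction on the number of integrals, a product of two iterated integrals in disjoint sets of variables is a sum of iterated integrals. Hence the map is surjective.

Substitute functions $f_y$ for the variables in an iterated integral of type $B$. Its value at $x>0$ is the integral of $\prod_yf_y(t_y)$ against a measure on $I^Z$. This measure is carried by the cell
\[
\{t_y=s_i\text{ for }y\in B_i\mid x=s_0>s_1>\cdots>s_r>0\},
\]
on which its density is $a_0(s_0)\cdots a_r(s_r)$. Different $B$ give disjoint cells. If an element of the direct sum gives an identity, then the total measure vanishes by the Stone-Weierstrass theorem. So the density on each cell vanishes for all $x$. By analyticity it vanishes on $I^{r+1}$, and therefore each tensor is zero.

\eqref{it:d2} Since $A$ is dense in $C(I)$, an element annihilated by all specializations is an identity.

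\eqref{it:d3} By~\eqref{it:d2}, $\cale(Z)$ is torsion-free. By Eq.~\eqref{eq:uau} and the inclusion $Au\subseteq u\cals$, the submodule $u\cale(Z)$ is the sum of the summands with $B_0=\emptyset$. Hence $\cale(Z)/u\cale(Z)$ is a free $A$-module, and Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Concentration near a point}
Let $W$ be a finite set, possibly empty, and let $z\notin W$. For $\phi\in\calq(W\cup\{z\})$, write $\phi[w]$ for the result of substituting $w$ for $z$, and put $\phi r:=\phi[r(z)]$ for $r\in\calr$. Call a monomial in $W\cup\{z\}$ {\bf tame} if its operator with scope $\{z\}$ belongs to $\cals$. Its other operators are arbitrary. The span $\calm$ of the tame monomials is a right $\cals$-module.

\begin{prop}\label{pp:conc}
There is a family $\calc$ of right $\cals$-linear maps $c:\calm\to\calt$ with the following properties.
\begin{enumerate}
\item\label{it:c1} If $\phi_k\in\calm$, $r_k\in\calr$ and $\sum_k\phi_kr_k$ is an identity, then $\sum_kc(\phi_k)r_k=0$ on $\calf$ for all $c\in\calc$.
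\item\label{it:c2} If $c(\phi)=0$ for all $c\in\calc$, then $\phi$ is an identity.
\item\label{it:c3} If all operators in a monomial $\phi$ are convolution operators and the one with scope $\{z\}$ is a power of $u$, then $c(\phi)\in\CC[u,u^{-1}]$ for all $c\in\calc$.
\end{enumerate}
\end{prop}

\begin{proof}
If $W=\emptyset$, take the single map $s(z)\mapsto s$. Assume now that $W\ne\emptyset$.

\emph{Step 1: an integral formula.} Consider a tame monomial, and let $s\in\cals$ be its operator with scope $\{z\}$. Substitute $f$ for $z$ and $f_y$ for $y\in W$, and put $h:=s(f)$. Split each of the other operators into a function and a Volterra operator. Then the value at $x$ is a finite sum of integrals
\begin{equation}\label{eq:tree}
\int\prod_{i=1}^pK_i(t_{\pi(i)},t_i)\prod_{i=0}^pa_i(t_i)\;h(t_{v(z)})\prod_{y\in W}f_y(t_{v(y)})\,dt_1\cdots dt_p
\end{equation}
over the region $0\le t_i\le t_{\pi(i)}$. Here $t_0=x$, $0\le\pi(i)<i$, and $v$ maps the variables to $\{0,\dots,p\}$. The scope of each $P_{K_i}$ contains some $y\in W$, and for this $y$ we have $t_{v(y)}\le t_i\le x$ throughout the region. This is where tameness is used.

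\emph{Step 2: the expansion.} Let $g=(g_y)_{y\in W}$ be continuous functions on $\RR$ that vanish on $(-\infty,-\ell]$ for some $\ell>0$. For $\phi\in\calm$, $f\in\calf$, $0<x\le1$ and $0<\vep\le x/\ell$, let $\phi_\vep(f)(x)$ be the value of $\phi$ at $x$ under the substitution
\[
z\mapsto f,\qquad y\mapsto f_y(t):=g_y\big((t-x)/\vep\big).
\]
By Step 1, the integrand in Eq.~\eqref{eq:tree} vanishes unless all $t_i$ lie in $[x-\vep\ell,x]$. Put $t_i=x+\vep\tau_i$ with $\tau_0=0$, insert the series~\eqref{eq:adm} and expand in powers of $\log\vep$. The integral becomes
\begin{equation}\label{eq:series}
\sum_\nu\vep^{\beta_\nu}(\log\vep)^{m_\nu}F_\nu(\vep),
\end{equation}
where
\[
F_\nu(\vep)=\int_{-\ell\le\tau_i\le\tau_{\pi(i)}}G_\nu(x+\vep\tau_0,\dots,x+\vep\tau_p)\,h(x+\vep\tau_{v(z)})\,w_\nu(\tau)\,d\tau .
\]
Here $\beta_\nu=\alpha_1+\cdots+\alpha_p$ is the sum of one exponent from each kernel, and $G_\nu$ is the product of the corresponding coefficients $k_{\alpha,m}$ and of the $a_i$. The weight $w_\nu$ is the product of the $g_y(\tau_{v(y)})$, the powers $(\tau_{\pi(i)}-\tau_i)^{\alpha_i-1}$, powers of $\log(\tau_{\pi(i)}-\tau_i)$ and binomial coefficients. It does not depend on $x$, $\vep$ or $f$.

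Only finitely many $\nu$ have $\beta_\nu$ below a given bound, and the $m_\nu$ are bounded. Also $\|w_\nu\|_{L^1}\le C\max(1,\ell)^{\beta_\nu}$ for a constant $C$. Let $\|G_\nu\|$ be the product of the supremum norms of the factors of $G_\nu$ on fixed complex neighborhoods of $\Delta$ and $I$. Then Definition~\ref{de:kernel} gives
\begin{equation}\label{eq:bound}
\sum_\nu\rho^{\beta_\nu}\|G_\nu\|\,\|w_\nu\|_{L^1}<\infty\qquad\text{for all }\rho>0 .
\end{equation}

Since $h$ is smooth, $F_\nu$ is smooth on $[0,x/\ell]$. Differentiating under the integral, we see that its $n$-th Taylor coefficient at $0$ is $(L_{\nu,n}h)(x)$ for an operator $L_{\nu,n}\in\cald$ that does not depend on $x$ or $f$. By Eq.~\eqref{eq:bound}, the terms of~\eqref{eq:series} with $\beta_\nu\ge n+1$ add up to $O(\vep^n)$. Summing over the integrals that make up $\phi$, we get an asymptotic expansion
\begin{equation}\label{eq:asym}
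\phi_\vep(f)(x)\sim\sum_{\gamma,m}\vep^\gamma(\log\vep)^m\,\big(c_{g,\gamma,m}(\phi)f\big)(x)\qquad(\vep\to0^+).
\end{equation}
Each $c_{g,\gamma,m}(\phi)$ is a finite linear combination of operators $L_{\nu,n}s$ and so belongs to $\calt$. The coefficients of such an expansion are unique. Hence $c_{g,\gamma,m}$ is a well-defined linear map $\calm\to\calt$. Let $\calc$ be the family of all these maps.

\emph{Step 3: properties \eqref{it:c1} and \eqref{it:c3}.} If $\sum_k\phi_kr_k$ is an identity, then $\sum_k(\phi_k)_\vep(r_kf)(x)=0$ for all $f\in\calf$. Since $r_kf\in\calf$, comparing coefficients in Eq.~\eqref{eq:asym} gives~\eqref{it:c1}. In particular $c(\phi s)=c(\phi)s$ for $s\in\cals$.

If a kernel depends only on $x-t$, we may replace its coefficients by $k_{\alpha,m}(x-t,0)$. In the situation of~\eqref{it:c3}, each $G_\nu$ is then invariant under a common translation of its arguments. So the $L_{\nu,n}$ have constant coefficients, which proves~\eqref{it:c3}.

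\emph{Step 4: property \eqref{it:c2}.} Suppose that $c(\phi)=0$ for all $c\in\calc$, and fix $0<\eta<x\le1$. Let $f\in\calf$ agree with a polynomial on $[\eta,1]$, and let $f_y\in C(I)$ vanish on $[0,\eta]$ for $y\in W$. Take $\ell=x-\eta$ and choose $g$ with $g_y(\tau)=f_y(x+\tau)$ for $-x\le\tau\le0$. Then $\phi_1(f)(x)$ is the value of $\phi$ at $x$ on the functions $f$ and $f_y$.

Since $s\in\cals$, the function $h=s(f)$ agrees on $[\eta,1]$ with an element of $A$. For $0\le\vep\le1$, all the points $x+\vep\tau_i$ lie in $[\eta,x]$. Hence the $F_\nu$ extend holomorphically to a common complex neighborhood of $[0,1]$, where they are bounded by a constant times $\|G_\nu\|\,\|w_\nu\|_{L^1}$. By Eq.~\eqref{eq:bound}, $\phi_\vep(f)(x)$ is analytic in $\vep\in(0,1]$. By Cauchy's estimates, the series obtained from~\eqref{eq:series} by inserting the Taylor series of the $F_\nu$ converges absolutely for small $\vep$. Thus for small $\vep$ the expansion~\eqref{eq:asym} is an equality, and $\phi_\vep(f)(x)=0$. Analytic continuation gives $\phi_1(f)(x)=0$.

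As $\eta\to0$, functions $f,f_y$ of this kind approximate any polynomials boundedly and pointwise on $(0,1]$. By dominated convergence in Eq.~\eqref{eq:tree}, $\phi$ vanishes on polynomials at every $x>0$. So $\phi$ is an identity.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}
Let $Y$ be finite and let $\calu$ be a nonempty set of nonempty subsets of $Y$. Choose $Z\in\calu$ minimal under inclusion, choose $z\in Z$, and put $W:=Y\setminus Z$. Define
\begin{align*}
\calu^-&:=\calu\setminus\{Z\},\\
\calu'&:=\{U\in\calu\mid U\cap Z=\emptyset\}\cup\{(U\setminus Z)\cup\{z\}\mid U\in\calu,\ U\supsetneq Z\},\\
X&:=\calq_{\calu'}(W\cup\{z\}).
\end{align*}
Both $\calu^-$ and $\calu'$ have fewer elements than $\calu$. Since $\{z\}\notin\calu'$, the space $X$ is a right $\cals$-submodule of $\calm$.

Consider one of the monomials spanning $\calq_\calu(Y)$. If it has no operator with scope $Z$, then it lies in $\calq_{\calu^-}(Y)$. If it has an operator $r$ with scope $Z$, then it equals $\phi[r(e)]$ with $\phi\in X$ and, by the minimality of $Z$, with $e\in\cale(Z)$. Therefore every $\Phi\in\calq_\calu(Y)$ has the form
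\begin{equation}\label{eq:decomp}
\Phi=\psi+\sum_k\phi_k[r_k(e_k)],\qquad\psi\in\calq_{\calu^-}(Y),\ \phi_k\in X,\ r_k\in\calr,\ e_k\in\cale(Z).
\end{equation}
Conversely, $\phi[r(e)]$ always lies in $\calq_\calu(Y)$, and it lies in $\calq_{\calu^-}(Y)$ when $r\in\cals$. We obtain a surjection
\begin{equation}\label{eq:mu}
\mu:X\ots\rbar\ots\cale(Z)\to\calq_\calu(Y)/\calq_{\calu^-}(Y),\qquad\phi\ot\bar r\ot e\mapsto\phi[r(e)].
\end{equation}

\begin{lemma}\label{lem:sep}
If the element $\Phi$ in Eq.~\eqref{eq:decomp} is an identity, then
\[
\sum_kc(\phi_k)\,r_k\,d(e_k)\in\calt
\]
for every $c\in\calc$ and every specialization $d:\cale(Z)\to\cals$.
\end{lemma}

\begin{proof}
Substitute the elements of $A$ that define $d$ for the variables in $Z\setminus\{z\}$. Then $\phi_k[r_k(e_k)]$ becomes $\phi_kr_kd(e_k)$.

No member of $\calu^-$ is contained in $Z$. So in each monomial of $\psi$, all operators with scope contained in $Z$ belong to $\cals$. A maximal submonomial with all its variables in $Z$ therefore becomes an element of $A$ if it does not contain $z$, and becomes $s(z)$ with $s\in\cals$ if it does. Every remaining operator has a variable of $W$ in its scope. Hence $\psi$ becomes the map defined by some $\psi'\in\calm$.

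Thus $\psi'+\sum_k\phi_kr_kd(e_k)$ is an identity. By Proposition~\ref{pp:conc}.\eqref{it:c1}, the sum in the statement equals $-c(\psi')\in\calt$.
\end{proof}

\begin{theorem}\label{thm:filt}
For every finite nonempty $Y$ and every $\calu$, the space $\calq_\calu(Y)$ contains no nonzero identity. If $\calu\neq\emptyset$, then the map $\mu$ in Eq.~\eqref{eq:mu} is bijective.
\end{theorem}

\begin{proof}
We use induction on the cardinality of $\calu$, for all $Y$ at once. The case $\calu=\emptyset$ is Proposition~\ref{pp:degen}.\eqref{it:d1}. Let $\calu\ne\emptyset$ and let $\Phi$ as in Eq.~\eqref{eq:decomp} be an identity. We claim that
\begin{equation}\label{eq:claim}
\sum_k\phi_k\ot\bar r_k\ot e_k=0\qquad\text{in }X\ots\rbar\ots\cale(Z).
\end{equation}

Let $X_0\subseteq X$ and $E_0\subseteq\cale(Z)$ be the submodules generated by the $\phi_k$ and by the $e_k$. By the induction hypothesis, $X$ contains no nonzero identity. So by Proposition~\ref{pp:conc}.\eqref{it:c2}, the maps in $\calc$ have zero common kernel on $X_0$. By Lemma~\ref{lem:finite}, finitely many of them do. Multiply these on the left by a power of $u$ so large that they send the $\phi_k$ into $\cals$. This gives an embedding of right modules
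\[
(c_1,\dots,c_p):X_0\hookrightarrow\cals^p .
\]
Likewise, Proposition~\ref{pp:degen}.\eqref{it:d2} and Lemma~\ref{lem:finite} give specializations that define an embedding of left modules
\[
(d_1,\dots,d_q):E_0\hookrightarrow\cals^q .
\]
By Lemma~\ref{lem:sep} and Proposition~\ref{pp:flat},
\[
\sum_kc_i(\phi_k)\,r_k\,d_j(e_k)\in\calr\cap\calt=\cals\qquad\text{for all }i,j .
\]
This says that $\xi_i:=\sum_kc_i(\phi_k)\bar r_k\ot e_k$ is in the kernel of $\rbar\ots E_0\to\rbar^{\,q}$. Since $\rbar$ is right flat, $\xi_i=0$. Hence $\xi_i$ also vanishes in $N:=\rbar\ots\cale(Z)$.

The left module $N$ is flat because $\rbar$ and $\cale(Z)$ are left flat. So the map $X_0\ots N\to N^p$ induced by $(c_1,\dots,c_p)$ is injective. It sends $\sum_k\phi_k\ot\bar r_k\ot e_k$ to $(\xi_1,\dots,\xi_p)=0$. This proves Eq.~\eqref{eq:claim}.

Applying $\mu$, we find that $\Phi\in\calq_{\calu^-}(Y)$. So $\Phi=0$ by the induction hypothesis. Finally, an element of $\ker\mu$ gives an expression~\eqref{eq:decomp} for $\Phi=0$, and Eq.~\eqref{eq:claim} shows that this element is zero.
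\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\calu$ to consist of all nonempty subsets of $Y$. Then Theorem~\ref{thm:filt} says that $\calq(Y)$ contains no nonzero identity, which is what had to be shown.
\end{proof}

\begin{remark}
The isomorphism $\mu$ can be applied again to $X$ and to $\calq_{\calu^-}(Y)$, and tensoring with the flat module $N$ preserves the resulting exact sequences. So the multilinear integral polynomials modulo identities have a finite filtration whose quotients are tensor products over $\cals$ of copies of $\rbar$ and of the spaces of iterated integrals in Eq.~\eqref{eq:iter}. The kernels enter these quotients only through the bimodule $\rbar$.
\end{remark}

\subsection{Smooth kernels}
For smooth kernels, a change of variables produces identities of a new kind.

\begin{prop}\label{pp:smooth}
There are $K,H\in C^\infty(I^2)$ such that $P_K(P_H(y)P_H(z))$ is an identity that does not follow from \eqref{V1}--\eqref{V3}, even when these rules are imposed for all continuous kernels and all continuous coefficients.
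\end{prop}

\begin{proof}
Choose nonzero smooth functions $\chi_1,\chi_2,\chi_3\ge0$ supported in $(0,\frac13)$, $(\frac13,\frac23)$ and $(\frac23,1)$ respectively, with $\chi_2$ symmetric about $\frac12$. With $\sigma:=s-\frac12$, put
\[
K(x,s):=\chi_3(x)\,\sigma e^{x\sigma^2}\chi_2(s),\qquad H(s,t):=e^{t\sigma^2}\chi_1(t).
\]
On $[\frac13,\frac23]$, every function $P_H(f)$ is even in $\sigma$, and so is a product of two of them. As $K$ is odd in $\sigma$, we have an identity.

Let $\calr_0$ be the ring of operators $r=a+P_{\kappa_r}$ with $a\in C(I)$ and $\kappa_r\in C(\Delta)$. Modulo \eqref{V1} and \eqref{V2}, the bilinear integral polynomials are spanned by the expressions $r_0(r_1(y)r_2(z))$ with $r_i\in\calr_0$. The only relations are trilinearity and the rule that a function can be moved among the right side of $r_0$ and the left sides of $r_1$ and $r_2$. So we can define a linear map
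\[
\Theta\big(r_0(r_1(y)r_2(z))\big):=\int_{1/2}^{2/3}\kappa_{r_0}(x,s)\kappa_{r_1}(s,t_1)\kappa_{r_2}(s,t_2)\,ds
\]
to the functions of $x\in[\frac23,1]$ and $t_1,t_2\in[0,\frac13]$. The bilinear consequences of~\eqref{V3} are spanned by the elements
\[
r_0\big(ur_1(y)\cdot ur_2(z)\big)-r_0u\big(r_1(y)\cdot ur_2(z)\big)-r_0u\big(ur_1(y)\cdot r_2(z)\big).
\]
By Eq.~\eqref{eq:ukernel}, $\partial_s\kappa_{r_0u}(x,s)=-\kappa_{r_0}(x,s)$ and $\partial_s\kappa_{ur_i}(s,t)=\kappa_{r_i}(s,t)$. Hence $\Theta$ sends such an element to
\[
-\Big[\kappa_{r_0u}(x,s)\kappa_{ur_1}(s,t_1)\kappa_{ur_2}(s,t_2)\Big]_{s=1/2}^{s=2/3},
\]
a finite sum of products of functions of one variable.

On the other hand, $\Theta$ sends our identity to $\chi_3(x)\chi_1(t_1)\chi_1(t_2)\,\Xi(x+t_1+t_2)$, where
\[
\Xi(\zeta):=\int_0^{1/6}\sigma\chi_2(\tfrac12+\sigma)e^{\zeta\sigma^2}\,d\sigma .
\]
If this were a finite sum of products, then the translates of the entire function $\Xi$ by the points of some interval would span a finite-dimensional space. So $q(d/d\zeta)\Xi=0$ for a polynomial $q\ne0$. Applying $\bar q(d/d\zeta)$ and putting $\zeta=0$ gives $\int_0^{1/6}\sigma\chi_2(\frac12+\sigma)|q(\sigma^2)|^2\,d\sigma=0$, which is impossible.
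\end{proof}

The kernels $K$ and $H$ are analytic kernels multiplied by smooth functions of one variable. So the example also shows that smooth coefficients cannot be allowed in Theorem~\ref{thm:main}, even if all linear identities are added to the rules.

\section{Convolution operators and fractional integrals}\label{sec:conv}
In this section we consider polynomials with constant coefficients in convolution operators. We first prove an independence theorem and then apply it to the fractional integrals and to Rota's question. We take $\calv$ to be the class of all admissible kernels. Recall that convolution operators commute.

\subsection{Independence of normal monomials}
Let $b_\omega$, $\omega\in\Omega$, be convolution operators such that $1$ and the $b_\omega$ are linearly independent over $\CC[u]$.

\begin{lemma}\label{lem:indep}
If $q_0+\sum_\omega b_\omega q_\omega=0$ for finitely many $q_0,q_\omega\in\calt$, then all of them are zero.
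\end{lemma}

\begin{proof}
Put $b_0:=1$ and include the index $0$ in the sums. By Lemma~\ref{lem:T} we may clear denominators on the right and assume that $q_\omega=\sum_{j=0}^{n-1}\partial^ja_{\omega j}$ with $a_{\omega j}\in A$. Multiplying by $u^n$ on the left gives
\[
\sum_{\omega,j}\kappa_{\omega j}(x-t)a_{\omega j}(t)=0,
\]
where $\kappa_{\omega j}(x-t)$ is the kernel of $u^{n-j}b_\omega$. The $\kappa_{\omega j}$ are linearly independent analytic functions on $(0,1]$. Fixing $t<1$, we get $a_{\omega j}(t)=0$.
\end{proof}

\begin{defn}\label{de:normal}
Atoms and words in a set $Y$ are the formal expressions defined by the following recursion.
\begin{enumerate}
\item Every variable is an {\bf atom}.
\item If $m_0,\dots,m_r$, $r\ge0$, are nonempty commutative products of atoms and $n_1,\dots,n_r$ are positive integers, then $m_0u^{n_1}\big(m_1\cdots u^{n_r}(m_r)\cdots\big)$ is a {\bf word}.
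\item If $w$ is a word that is not itself of the form $b_{\omega'}(w')$, then $b_\omega(w)$ is an atom for each $\omega\in\Omega$.
\end{enumerate}
A {\bf normal monomial} is an expression $u^n(w)$ with $w$ a word and $n\ge0$ an integer.
\end{defn}

\begin{theorem}\label{thm:indep}
No nontrivial $\CC$-linear combination of normal monomials is an identity.
\end{theorem}

\begin{proof}
The full linearization of a normal monomial is a sum of multilinear normal monomials, each of which determines the original one. So it suffices to show that a multilinear combination $\Phi$ that is an identity is trivial. Let $\calu$ be the set of scopes of the symbols $b_\omega$ in $\Phi$. We use induction on its cardinality.

Suppose that $\calu=\emptyset$. Under~\eqref{eq:iter}, each normal monomial corresponds to a partition $B$ and a density $\prod_i(s_{i-1}-s_i)^{j_i}/j_i!$, and the monomial is determined by $B$ and the $j_i$. These densities are linearly independent, so Proposition~\ref{pp:degen}.\eqref{it:d1} applies.

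Suppose that $\calu\ne\emptyset$, and use the notations of Section~\ref{ss:proof}. A normal monomial has at most one symbol $b_\omega$ with scope $Z$. Hence
\[
\Phi=\psi+\sum_{\omega,w}\phi_{\omega,w}[b_\omega(w)],
\]
where $w$ runs through the multilinear words in $Z$ containing no symbol $b_{\omega'}$. Here $\psi$ and the $\phi_{\omega,w}$ are combinations of normal monomials whose symbols $b_{\omega'}$ have scopes in $\calu^-$ and in $\calu'$ respectively. By Proposition~\ref{pp:conc}.\eqref{it:c3}, $c(\phi_{\omega,w})$ lies in $\CC[u,u^{-1}]$ and so commutes with $b_\omega$. Lemmas~\ref{lem:sep} and~\ref{lem:indep} then give
\[
\sum_wc(\phi_{\omega,w})\,d(w)=0\qquad\text{for all }\omega,\ c\text{ and }d .
\]
Fix $\omega$ and $c$, and choose $n$ such that all $u^nc(\phi_{\omega,w})$ are in $\CC[u]$. The element $\sum_wu^nc(\phi_{\omega,w})(w)$ of $\cale(Z)$ is annihilated by all specializations and is therefore zero. By the case $\calu=\emptyset$, every $c(\phi_{\omega,w})$ is zero. So each $\phi_{\omega,w}$ is an identity by Proposition~\ref{pp:conc}.\eqref{it:c2}, and it is trivial by the induction hypothesis. Then $\psi$ is an identity, and it is trivial for the same reason.
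\end{proof}

\subsection{The identities of the fractional integrals}
As in~\cite{GGL}, a polynomial is called {\bf operator linear} if none of its monomials contains a product of two integrals.

\begin{theorem}\label{thm:frac}
Let $G$ be a subgroup of $\RR$ containing $\ZZ$. Consider the integral polynomials with constant coefficients in the fractional integrals $u^\alpha$, $0<\alpha\in G$.
\begin{enumerate}
\item\label{it:f1} Their identities are generated by the index law $u^\alpha(u^\beta(f))=u^{\alpha+\beta}(f)$ and the Rota-Baxter identity~\eqref{V3} for $u$.
\item\label{it:f2} Modulo the identities, the normal monomials for the family $b_\alpha:=u^\alpha$, $\alpha\in G\cap(0,1)$, form a basis.
\item\label{it:f3} Such a polynomial is equivalent to an operator linear one of the same kind if and only if its expansion in this basis is operator linear.
\end{enumerate}
\end{theorem}

\begin{proof}
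The operators $u^\gamma$, $\gamma\ge0$, are linearly independent, so Theorem~\ref{thm:indep} applies. For \eqref{it:f1} and \eqref{it:f2} it remains to show that the normal monomials span modulo the two stated rules. Their span contains the variables, so we check that it is stable under products and under the $u^\alpha$.

For a product $u^n(w)\,u^{n'}(w')$ we use induction on the total number of variables and symbols $u$. If $n,n'\ge1$, apply~\eqref{V3}. If, say, $n=0$, take the leading factor $m_0$ out of $w$ and note that $m_0$ times a normal monomial is a word.

By the index law, $u^\alpha$ applied to a normal monomial equals $u^\gamma(w)$, where the word $w$ is not of the form $b_\beta(w')$. If $\gamma$ is an integer, this is normal. Otherwise it equals the normal monomial $u^n(b_{\gamma-n}(w))$ with $n=\lfloor\gamma\rfloor$.

For an operator linear monomial, this last step alone leads to a normal monomial, which is again operator linear. Together with~\eqref{it:f2}, this proves~\eqref{it:f3}.
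\end{proof}

The proof is a terminating procedure for computing the normal form. Taking $G=\frac1n\ZZ$, we obtain

\begin{coro}
All identities with constant coefficients of the Abel operator $u^{1/n}$ follow from the single identity stating that its $n$-th power is a Rota-Baxter operator of weight zero.
\end{coro}

\subsection{Rota's question for convolution operators}

\begin{theorem}\label{thm:rota}
For a convolution operator $P$ with admissible kernel, the following conditions are equivalent.
\begin{enumerate}
\item\label{it:r1} Some nonzero integral polynomial in $P$ alone, with constant coefficients and in any number of variables, is an identity.
\item\label{it:r2} There is a nonzero polynomial $F$ in two variables with $F(u,P)=0$.
\item\label{it:r3} There are finitely many constants $\lambda_{ijk}$, not all zero, such that
\[
\sum_{i,j,k\ge0}\lambda_{ijk}P^i\big(P^j(f)P^k(g)\big)=0\qquad\text{for all }f,g\in C(I).
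\]
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \eqref{it:r3} implies \eqref{it:r1}. If \eqref{it:r2} fails, then Theorem~\ref{thm:indep} applies to the family $b_n:=P^n$, $n\ge1$. After consecutive applications of $P$ are collected, every monomial in $P$ and the variables is a product of atoms, and distinct monomials give distinct normal monomials. So \eqref{it:r1} fails.

Assume \eqref{it:r2}. A nonzero polynomial in $u$ is injective on $C(I)$, so we may assume that $F$ has no nonconstant factor depending only on the first variable. Let $\CC[u_0,u_1,u_2,p_0,p_1,p_2]$ act on the bilinear maps $C(I)\times C(I)\to C(I)$ as follows: $u_0$ and $p_0$ apply $u$ and $P$ to the value, while $u_i$ and $p_i$ apply them to the $i$-th argument for $i=1,2$. The multiplication of $C(I)$ is annihilated by the ideal generated by
\begin{equation}\label{eq:ideal}
F(u_0,p_0),\quad F(u_1,p_1),\quad F(u_2,p_2),\quad u_1u_2-u_0u_1-u_0u_2 .
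\end{equation}
The zero set of this ideal projects with finite fibers into a surface in the space of $(u_0,u_1,u_2)$, so its dimension is at most two. Hence a nonzero polynomial in $p_0,p_1,p_2$ vanishes on it. By the Nullstellensatz, a power of this polynomial lies in the ideal, which gives~\eqref{it:r3}.
\end{proof}

In the language of Laplace transforms, condition~\eqref{it:r2} says that the symbol of $P$ is an algebraic function, and condition~\eqref{it:r3} says that it has an algebraic addition theorem in the sense of Weierstrass. We end with examples of both alternatives.

\begin{exam}\label{ex:final}
\begin{enumerate}
\item The fractional integral $u^\alpha$ satisfies a nonzero identity with constant coefficients if and only if $\alpha$ is rational.
\item Let $P$ have the kernel $\log(x-t)$. For $i+j\geq 1$, the kernel of $u^iP^j$ is $(x-t)^{i+j-1}$ times a polynomial of degree exactly $j$ in $\log(x-t)$. So the $u^iP^j$ are linearly independent, and $P$ satisfies no nonzero identity with constant coefficients.
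\item For the kernel $e^{t-x}$ we have $P=u(1-P)$. Multiplying the last polynomial in Eq.~\eqref{eq:ideal} by $\prod_i(1-p_i)$ recovers the Reynolds identity
\[
P(f)P(g)=P(fP(g))+P(P(f)g)-P(P(f)P(g)).
\]
\item Let $P$ have the nondegenerate kernel $J_1(x-t)/(x-t)$, where $J_1$ is the Bessel function. Its Laplace transform is $\sqrt{\xi^2+1}-\xi$, so $2P=u(1-P^2)$. Multiplying by $\prod_i(1-p_i^2)$ instead gives
\begin{align*}
P(f)P(g)={}&P(fP(g))+P(P(f)g)+P^2\big(P(f)P(g)\big)\\
&-P\big(P^2(f)P(g)\big)-P\big(P(f)P^2(g)\big).
\end{align*}
\end{enumerate}
\end{exam}

\end{document}
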